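\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Simple flops, localization and invariance of quantum rings}
\author{Claude}
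\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lin and Wang proved that a simple ordinary flop preserves the big quantum cohomology ring up to analytic continuation. A short proof is given here. Virtual localization on the deformation to the normal cone writes the invariants of the two varieties as sums over the same trees. The WDVV equation then reduces their comparison to one multiple cover number and the symmetry of one explicit polynomial. Relative invariants, the degeneration formula and mirror theorems are not used.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Statement of the main result}

Let $X$ be a smooth complex projective variety of dimension $2r+1$, $r\ge1$. Suppose that $Z\cong\PP^r$ is a subvariety with normal bundle $\OO(-1)^{\oplus(r+1)}$, and that a morphism onto a projective variety $\bar X$ contracts $Z$ to a point and is an isomorphism elsewhere. The \emph{simple ordinary flop} $X\dashrightarrow X'$ is given by two blow-ups of smooth projective varieties
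\[
X\xleftarrow{\ \phi\ }Y\xrightarrow{\ \phi'\ }X',
\]
with centers $Z$ and $Z'\cong\PP^r$ and common exceptional divisor $E=Z\times Z'$. The graph closure acts on cohomology and on the lattice $N_1$ of numerical curve classes by $\F=\phi'_*\phi^*$. Let $\ell$ and $\ell'$ be the classes of lines in $Z$ and $Z'$.

Cohomology has complex coefficients, and all Gromov--Witten invariants have genus zero. Put
\[
\epsilon=(-1)^{r+1},\qquad \RR=\C\big[q,\,q^{-1},\,(1-\epsilon q)^{-1}\big].
\]
Let $S$ be a Laurent series in $q$ and $S'$ a Laurent series in $q^{-1}$, with coefficients in a vector space $V$. We write $S\cong S'$ if they are the expansions at $q=0$ and at $q=\infty$ of one element of $V\otimes\RR$.

\begin{theorem}[{Lee--Lin--Wang \cite[Theorem 0.2]{LLW}}]\label{t:main}
The map $\F\colon H^*(X)\to H^*(X')$ is an isomorphism preserving the Poincar\'e pairing, and $\F\ell=-\ell'$. For all $n\ge3$, $\alpha_1,\dots,\alpha_n\in H^*(X)$ and $\beta\in N_1(X)$,
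\begin{equation}\label{e:main}
\sum_{d\in\mathbb Z}\la\alpha_1,\dots,\alpha_n\ra^X_{\beta+d\ell}\,q^d
\ \cong\
\sum_{d\in\mathbb Z}\la\F\alpha_1,\dots,\F\alpha_n\ra^{X'}_{\F\beta-d\ell'}\,q^d .
\end{equation}
Hence $\F$, together with $q^\beta\mapsto q^{\F\beta}$, identifies the big quantum cohomology rings of $X$ and $X'$ after analytic continuation in $q=q^\ell$.
\end{theorem}

The last assertion follows from the others, since the big quantum product is defined by
\[
(\alpha_1*_t\alpha_2,\alpha_3)=\sum_{k,\beta}\frac{q^\beta}{k!}\la\alpha_1,\alpha_2,\alpha_3,\underbrace{t,\dots,t}_{k}\ra^X_\beta .
\]
If $q^\beta=\exp 2\pi i(\omega.\beta)$, the complexified K\"ahler cones of $X$ and $X'$ lie in $|q|<1$ and $|q|>1$ respectively. So \eqref{e:main} is the continuation over the extended K\"ahler moduli space. As in \cite{LLW}, the remaining variables are formal.

\subsection{Motivations}

\subsubsection*{The known proof}
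The case $r=1$ is due to A.~Li and Y.~Ruan \cite{LR}. The proof for all $r$ in \cite{LLW} has four parts:
\begin{enumerate}
\item The change in the cup product is computed and matched with the invariants of the extremal ray. These come from a mirror theorem \cite{LLY} and the divisor relations of \cite{LP}.
\item The degeneration formula \cite{LR,Li} reduces the problem to relative invariants of a projective local model.
\item An induction in the style of \cite{MP} converts these into absolute descendent invariants.
\item The latter are compared by the toric mirror theorem \cite{Giv} and an induction on five parameters.
\end{enumerate}
The extensions to higher genus \cite{ILLW} and to ordinary flops over a base \cite{LLW1,LLW2,LLQW} keep the degeneration analysis. Wall-crossing methods apply to toric varieties and other GIT quotients \cite{CIJ,GW,GYY}. The recent work of Chen and Tseng \cite{CT} on simple flops takes Theorem~\ref{t:main} as an input.

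\subsubsection*{What is needed here}
We quote two things from Gromov--Witten theory: the virtual localization formula \cite{GP}, recalled in \S\ref{s:formula}, and the string, divisor and WDVV equations, recalled in \S\ref{s:twisted}. Both already underlie the proof just described. One application of localization replaces (2) and (3). One short induction replaces (1) and (4), and the cup product needs no separate treatment. No result of \cite{LLW} is assumed.

\subsection{Contents of the paper}

\S\ref{s:1} collects the classical properties of $\F$. \S\ref{s:2} computes the equivariant small quantum ring of the normal bundle of $Z$ from a single fixed point.

In \S\ref{s:3} we localize on the blow-up of $X\times\PP^1$ along $Z\times\{0\}$. The invariants of $X$ become sums over trees with vertices over $Y$ and over $Z$. The same trees, with the same terms over $Y$, compute the invariants of $X'$. Thus only the vertices over $Z$ and $Z'$ have to be compared.

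This is done in \S\ref{s:4}. The WDVV equation leads to a vertex with a single edge, of some degree $\mu$. On both sides its series is the polynomial
\[
\sum_{d+d'=\mu}\frac{q^d}{\prod_{k=1}^{d}(x+kz)^{r+1}\prod_{k=1}^{d'}(y+kz)^{r+1}},
\]
where $x,y$ are the hyperplane classes of $E$ and $z$ is the tangent weight of the edge. Here $d$ is the degree in $Z$ on one side, and $d'$ is the degree in $Z'$ on the other.

\subsection{Acknowledgements}

Several ideas are borrowed. Deforming both varieties to the normal cone and matching the insertions on $Y$ is the strategy of \cite{LR,LLW}. The symmetry of the polynomial above is a counterpart of the quasi-linearity lemma of \cite{LLW}, and the polynomial is a specialization of the hypergeometric series of \cite{Giv,LLY}.

The $\C^*$-action on the deformation to the normal cone is central to Iritani's work on blow-ups \cite{Ir}. Relations among the invariants of fixed loci were derived by localization in \cite{MM,Fan}, and Lemma~\ref{l:edge} is a variant of the edge formula in \cite{Fan}. Comparing crepant models vertex by vertex is familiar for toric threefolds \cite{KoMi,CR,BCR}.

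The choice of weights in Lemma~\ref{l:cover} is that of Faber and Pandharipande \cite{FP} for $r=1$; it is used for all $r$ by D\"anzer and Schuler \cite{DS}. Step 1 in \S\ref{s:induction} is the reconstruction argument of Kontsevich and Manin \cite{KM}.

\section{Simple flops and the correspondence}\label{s:1}

Let $h$ and $h'$ be the hyperplane classes of $Z$ and $Z'$, and let $x$ and $y$ be their pull-backs to $E$. Then $x^{r+1}=y^{r+1}=0$ and $E|_E=-x-y$. In particular $-E$ is ample relative to $Y\to\bar X$. Pulling back a sufficiently ample divisor from $\bar X$, we get a divisor $A$ on $X$ such that
\begin{equation}\label{e:ample}
(A.\ell)=0\qquad\text{and}\qquad \phi^*A-E\ \text{ is ample on }Y.
\end{equation}

\begin{proposition}\label{p:iso}
$\F$ is bijective on cohomology and on $N_1$, and it preserves the Poincar\'e pairing.
\end{proposition}

\begin{proof}
The adjoint of $\F$ is the transposed correspondence $\F^*=\phi_*\phi'^*$. The composite $\F^*\circ\F$ is represented by a $(2r+1)$-cycle which is supported on $\Delta_X\cup(Z\times Z)$ and equals the diagonal over $X\setminus Z$. Since $\dim Z\times Z=2r$, this cycle is $\Delta_X$. By symmetry $\F\circ\F^*=\Delta_{X'}$.
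\end{proof}

Fix a $\mathbb Q$-divisor class $H$ with $(H.\ell)=1$, and put $H'=\F H$. Let $K$ be the kernel of $H^*(X)\to H^*(Z)$. As $H|_Z=h$,
\begin{equation}\label{e:split}
H^*(X)=K\oplus\C\,1\oplus\C H\oplus\dots\oplus\C H^r .
\end{equation}

\begin{lemma}\label{l:classical}
\begin{enumerate}
\item[(i)] For $\gamma\in N_1(Y)$ we have $\F\phi_*\gamma=\phi'_*\gamma+(E.\gamma)\ell'$. In particular $\F\ell=-\ell'$.
\item[(ii)] For $\alpha\in K$ we have $\phi'^*\F\alpha=\phi^*\alpha$ and $\F\alpha|_{Z'}=0$.
\item[(iii)] $\phi'^*H'=\phi^*H+E$, $\ H'|_{Z'}=-h'$, and $\F(H^k)=H'^k$ for $0\le k\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ and $\delta'$ be the classes of lines in $Z\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times Z'$. Both have degree $-1$ on $E$.

(i) We have $\phi^*\phi_*\gamma=\gamma+(E.\gamma)\delta'$, because the two sides have the same image in $X$ and degree zero on $E$. Apply $\phi'_*$. The case $\gamma=\delta$ gives $\F\ell=-\ell'$.

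(ii) The class $\alpha$ comes from a compactly supported class on $X\setminus Z=Y\setminus E=X'\setminus Z'$. Its extension by zero $\alpha'\in H^*(X')$ satisfies $\alpha'|_{Z'}=0$ and $\phi'^*\alpha'=\phi^*\alpha$. Hence $\alpha'=\F\alpha$.

(iii) The difference $\phi'^*H'-\phi^*H$ is a multiple of $E$ of degree $-1$ on $\delta$, so it is $E$. Restricting to $E$ gives $H'|_{Z'}=-h'$. The classes $\F(H^k)$ and $H'^k$ agree on $X'\setminus Z'$. For $k\le r$ this restriction is injective on $H^{2k}(X')$, since $Z'$ has codimension $r+1$.
\end{proof}

\section{Quantum corrections along the extremal ray}\label{s:2}

\subsection{Invariants of the local model}\label{s:twisted}

Let $\lambda$ be the equivariant parameter of $\C^*$, let $\Lambda=\C[\lambda,\lambda^{-1}]$, and let $\eu$ denote the equivariant Euler class. Write $N$ for $N_{Z/X}$ with the scaling action, so that $\eu(N)=(\lambda-h)^{r+1}$. On $\HH=H^*(Z)\otimes\Lambda$ we use the pairing
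\[
(a,b)=\int_Z\frac{ab}{\eu(N)},
\]
with dual bases $\{T_i\}$ and $\{T^i\}$. For $d>0$ or $n\ge3$ set
\[
\la a_1\psi^{k_1},\dots,a_n\psi^{k_n}\ra_d=\int_{\Mbar_{0,n}(Z,d)}\frac{\prod_j\ev_j^*(a_j)\,\psi_j^{k_j}}{\eu(R\pi_*f^*N)},
\]
where $\pi$ is the universal curve and $f$ the universal map. A bracket without subscript means $\sum_{d\ge0}q^d\la\cdots\ra_d$.

These invariants satisfy the usual genus zero identities \cite{CK,CG}. First, $\la1,a,b\ra=(a,b)$. Next, for $d>0$ or $n\ge3$ and $D\in\{1,h\}$, the \emph{string} and \emph{divisor equations} read
\[
\la D,a_1\psi^{k_1},\dots,a_n\psi^{k_n}\ra_d
=\Big(\int_{d\ell}D\Big)\la a_1\psi^{k_1},\dots,a_n\psi^{k_n}\ra_d
+\sum_{j:\,k_j>0}\la\dots,Da_j\psi^{k_j-1},\dots\ra_d .
\]
Finally, let $u_1,\dots,u_4$ be insertions and $\vv$ a list of further insertions, all possibly with descendents. The \emph{WDVV equation} says that
\begin{equation}\label{e:wdvv}
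[u_1,u_2\,|\,u_3,u_4]_\vv:=\sum_{\vv=\vv_1\sqcup\vv_2}\sum_i\la u_1,u_2,\vv_1,T_i\ra\la T^i,u_3,u_4,\vv_2\ra
\end{equation}
is symmetric in $u_1,\dots,u_4$. In particular $(a*b,c)=\la a,b,c\ra$ defines a commutative associative product with unit $1$.

The same definitions for $Z'$ give $\HH'$, with its pairing and product. On $Z'$ the degree $d$ is always weighted by $q^{-d}$.

\subsection{The small quantum ring}

\begin{lemma}\label{l:cover}
For $d\ge1$ we have $\la h^r,h^r\ra_d=\epsilon^{d-1}/d$, and $\la h^j,h^k\ra_d=0$ if $j+k<2r$.
\end{lemma}

\begin{proof}
The stack $M=\Mbar_{0,2}(Z,d)$ is smooth, and $1/\eu(R\pi_*f^*N)=\eu(U)$ for the bundle $U=R^1\pi_*f^*N$. Its rank is $(r+1)(d-1)=\dim M-2r$. This gives the vanishing, and also
\[
\la h^r,h^r\ra_d=\int_Mc_{\rm top}(U)\,\ev_1^*[p_1]\,\ev_2^*[p_2],
\]
where $p_1\ne p_2$ are coordinate points of $\PP^r$. We compute this number by localization for the diagonal torus of $\PP^r$. Linearize $N$ so that the Euler sequence
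\[
0\to\OO\to N^*\to T_Z\to0
\]
is equivariant. Then $N$ has a zero weight at every fixed point of $Z$.

Let $f\colon C\to Z$ be a fixed map sending the markings to $p_1$ and $p_2$. Suppose a node divides $C$ into two parts of positive degree. Then the fiber of $f^*N$ at the node injects into $H^1(C,f^*N)$, and the zero weight kills the contribution. A contracted tail would have to carry both markings, which is impossible. So only the $d$-fold cover of the line $p_1p_2$, totally ramified at the markings, contributes. It is an isolated fixed point with $d$ automorphisms.

Let $\Sigma\subset C$ be the sum of the markings, so that $\OO(-\Sigma)\cong\omega_C$ equivariantly. By the Euler sequence and Serre duality, at this point
\[
T_M-T_{p_1}Z-T_{p_2}Z=H^0(f^*T_Z(-\Sigma))-H^0(T_C(-\Sigma))=H^0(f^*N^*\otimes\omega_C)=U^*.
\]
In the middle equality the trivial characters $H^1(\omega_C)$ and $H^0(T_C(-\Sigma))$ cancel. The contribution is therefore $(-1)^{\operatorname{rank}U}/d=\epsilon^{d-1}/d$.
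\end{proof}

Define a $\Lambda$-linear isomorphism
\[
\Phi\colon\HH\to\HH',\qquad \Phi(h^k)=(\lambda-h')^k\quad(0\le k\le r).
\]

\begin{proposition}\label{p:small}
$\Phi$ preserves the pairing. Both quantum rings have the presentation
\begin{equation}\label{e:relation}
t^{r+1}=q(\lambda-t)^{r+1},
\end{equation}
in which $t^k$ corresponds to $h^k$ and to $\Phi(h^k)$ for $0\le k\le r$. Consequently the three-point functions of $a,b,c$ on $Z$ and of $\Phi a,\Phi b,\Phi c$ on $Z'$ are related by $\cong$.
\end{proposition}

\begin{proof}
Let $j,k\le r$. The form $t^{j+k}\,dt/(t(\lambda-t))^{r+1}$ has residue $(h^j,h^k)$ at $t=0$ and residue $-(\Phi h^j,\Phi h^k)$ at $t=\lambda$. It is regular at infinity, so $\Phi$ is an isometry.

By Lemma~\ref{l:cover} and the divisor equation, $(h*h^j,h^k)=(h^{j+1},h^k)$ unless $j=k=r$, in which case the value is $q/(1-\epsilon q)$. Since $(\eu(N),h^k)=\delta_{kr}$, we get
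\[
h^{*k}=h^k\quad(k\le r),\qquad h^{*(r+1)}=\frac{q}{1-\epsilon q}\,\eu(N).
\]
The binomial theorem now gives
\[
(\lambda-h)^{*(r+1)}=\eu(N)+\epsilon\,h^{*(r+1)}=\frac{1}{1-\epsilon q}\,\eu(N).
\]
So $t=h$ satisfies \eqref{e:relation}. On $Z'$ the same computation gives $h'^{*k}=h'^k$ for $k\le r$ and $h'^{*(r+1)}=q^{-1}(\lambda-h')^{*(r+1)}$. This is \eqref{e:relation} for $t=\lambda-h'$.

The leading coefficient of \eqref{e:relation} is $1-\epsilon q$, a unit of $\RR$. Hence the structure constants of the two rings in the basis $1,t,\dots,t^r$ are expansions of the same elements of $\Lambda\otimes\RR$.
\end{proof}

\section{Localization analysis}\label{s:3}

\subsection{Deformation to the normal cone}

Let $\C^*$ act on $\PP^1$ with tangent weight $-\lambda$ at $0$ and $\lambda$ at $\infty$. The action lifts to
\[
W=\operatorname{Bl}_{Z\times\{0\}}(X\times\PP^1).
\]
The fiber of $W$ over $0$ is $Y\cup_EP$, where the exceptional divisor $P$ is the bundle of lines in $N_{Z/X}\oplus T_0\PP^1$. There are three fixed components: the fiber $X$ over $\infty$, the divisor $Y$, and the section $Z\subset P$ given by $T_0\PP^1$. If $\OO_{c}$ denotes the trivial line bundle of weight $c$, their normal bundles are
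\[
N_{X/W}=\OO_\lambda,\qquad N_{Y/W}=\OO_Y(-E)\otimes\OO_{-\lambda},\qquad N_{Z/W}=N\oplus\OO_{-\lambda}.
\]
The equivariant class $[P]$ restricts on them to $0$, $E$ and $-\lambda$.

Define $W'\supset P'$ from $X'$ in the same way. It contains the same $Y$, with the same normal bundle.

\begin{lemma}[Liftings of insertions]\label{l:lift}
For each $\alpha\in H^*(X)$ there are equivariant classes $\tilde\alpha$ on $W$ and $\tilde\alpha'$ on $W'$ with
\[
\tilde\alpha|_X=\alpha,\qquad\tilde\alpha'|_{X'}=\F\alpha,\qquad\tilde\alpha'|_Y=\tilde\alpha|_Y,\qquad\tilde\alpha'|_{Z'}=\Phi(\tilde\alpha|_Z).
\]
\end{lemma}

\begin{proof}
Let $\tilde\alpha$ be the pull-back of $\alpha$ under $W\to X$. Define $\tilde\alpha'$ linearly, using \eqref{e:split}. For $\alpha\in K$ take the pull-back of $\F\alpha$, and apply Lemma~\ref{l:classical}(ii). For $\alpha=H^k$ take $(H'-[P'])^k$. By Lemma~\ref{l:classical}(iii) this class restricts to $\F(H^k)$ on $X'$, to $\phi^*H^k$ on $Y$, and to $(\lambda-h')^k$ on $Z'$.
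\end{proof}

\subsection{The localization formula}\label{s:formula}

Let $n\ge3$, and regard $\beta\in N_1(X)$ as a class in the fiber of $W$ over $\infty$. The theorem of Graber and Pandharipande \cite{GP} states that
\begin{equation}\label{e:GP}
\int_{[\Mbar_{0,n}(W,\beta)]^{\rm vir}}\prod_i\ev_i^*\tilde\alpha_i=\sum_M\int_{[M]^{\rm vir}}\frac{\prod_i\ev_i^*\tilde\alpha_i}{\eu(N_M^{\rm vir})}.
\end{equation}
Here $M$ runs over the components of the fixed locus. The class $[M]^{\rm vir}$ and the virtual bundle $N_M^{\rm vir}$ come from the fixed and the moving part of the obstruction theory. The left side is a polynomial in $\lambda$.

Each map lies in a fiber of $W\to\PP^1$. The fixed maps over $\infty$ form $\Mbar_{0,n}(X,\beta)$, with virtual normal bundle $\OO_\lambda$. Taking the coefficient of $\lambda^{-1}$ in \eqref{e:GP}, we find
\begin{equation}\label{e:res}
\la\alpha_1,\dots,\alpha_n\ra^X_\beta=-\Res_{\lambda=0}\ \big(\text{contribution of the fixed maps over }0\big).
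\end{equation}

We write this contribution as the usual sum over trees; see \cite{GP}, and \cite{MM,Fan} for families of orbits. The closures of the non-trivial orbits over $0$ are the lines in the fibers of $P\to Z$ which join $Z$ to $E$. They are parametrized by $E$, and their tangent line at $Z$ has class $\lambda-x-y$. A fixed map $f$ determines a bipartite tree $\Gamma$ as follows.
\begin{itemize}
\item A vertex $v$ is a connected component of $f^{-1}(Y)$ or of $f^{-1}(Z)$. It carries a set $I_v$ of markings and an effective class $\beta_v$, possibly zero. Over $Z$ we write $\beta_v=d_v\ell$.
\item An edge $e$ is a component $C_e$ which covers one of the lines with some degree $\mu_e\ge1$, totally ramified at both ends. Its tangent lines at $Z$ and at $Y$ have classes $z_e$ and $-z_e$, where
\begin{equation}\label{e:z}
z_e=\frac{\lambda-x_e-y_e}{\mu_e}.
\end{equation}
\end{itemize}
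Each edge has its own copy of $E$, with classes $x_e,y_e$. Two edges meeting at a node have weights of the same sign there. So no node on an edge is smoothed within the fixed locus, and $\Gamma$ is locally constant.

For an edge of degree $\mu$ we drop the index $e$ and put
\[
[x]_k=\prod_{j=1}^k(x+jz)^{r+1},\qquad [y]_k=\prod_{j=1}^k(y+jz)^{r+1}.
\]
These are units of $H^*(E)\otimes\Lambda$, because $x$ and $y$ are nilpotent.

\begin{lemma}\label{l:edge}
The edges of degree $\mu$ form a $\mathbb Z/\mu$-gerbe over $E$, with no fixed obstructions. Moreover
\[
\frac{1}{\mu\,\eu\big(H^\bullet(C_e,f^*T_W)^{\rm mov}\big)}=\frac{\kappa_\mu}{[y]_\mu},\qquad\text{where}\quad
\kappa_\mu=\frac{\prod_{k=1}^{\mu-1}(kz-\lambda)}{\mu\,\mu!\,(-z)^\mu}.
\]
For $W'$ the corresponding factor is $\kappa_\mu/[x]_\mu$.
\end{lemma}

\begin{proof}
By the Euler sequence of $P\to Z$, in equivariant $K$-theory
\[
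T_W|_P=T_Z-\OO+N_{Z/X}\otimes\OO_P(1)+\OO_{-\lambda}\otimes\OO_P(1)+\OO_P(-1).
\]
On $C_e$ the bundle $\OO_P(1)$ has degree $\mu$, and its weight at $Z$ is $\lambda$. The cohomology of the last three summands therefore has the following Chern roots:
\begin{align*}
H^0:&\quad \lambda-x-kz=y+(\mu-k)z &&(0\le k\le\mu,\text{ each }r+1\text{ times}),\\
H^0:&\quad -kz &&(0\le k\le\mu),\\
H^1:&\quad -\lambda+kz &&(0<k<\mu).
\end{align*}
The roots which involve $\lambda$ give the formula. The fixed part lies in $H^0$ and equals $T_Z+\OO(y)^{\oplus(r+1)}=T_E+\OO$, where the last summand accounts for the rotations of $C_e$. Passing to $W'$ exchanges $x$ and $y$, which leaves $z$ and $\kappa_\mu$ unchanged.
\end{proof}

Let $v$ be a vertex over $B\in\{Y,Z\}$, with edges numbered $1,\dots,m$. Let $\rho\colon E^m\to B^m$ be the inclusion or the projection, and let $\ev$ be the evaluation map to $B^m$ at the points where the edges are attached. Define $V_v\in H^*(E^m)\otimes\Lambda$ by
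\[
V_v=\rho^*\ev_*\left(\frac{\prod_{i\in I_v}\ev_i^*\tilde\alpha_i}{\eu(R\pi_*f^*N_{B/W})}\prod_{j=1}^m\frac{\ev_j^*\eu(N_{B/W})}{w_j-\psi_j}\cap[\Mbar_{0,|I_v|+m}(B,\beta_v)]^{\rm vir}\right).
\]
Here one expands in $\psi_j$, and afterwards sets $w_j=z_j$ over $Z$ and $w_j=-z_j$ over $Y$. If $v$ is a single point of the curve, it is an unmarked end, an end with a marking $i$, or a node between two edges. In these cases $V_v$ is respectively
\begin{equation}\label{e:unstable}
w_1,\qquad\rho^*(\tilde\alpha_i|_B),\qquad\frac{\rho^*\Delta_*\eu(N_{B/W})}{w_1+w_2},
\end{equation}
where $\Delta$ is the diagonal of $B$.

Up to $\Aut\Gamma$, the fixed locus of type $\Gamma$ is the fiber product of the vertex moduli and the edge gerbes. By the normalization sequence its virtual class is the Gysin pull-back of the product class. The same sequence supplies a factor $\eu(N_{B/W})$ at each node, while smoothing the node gives the denominator $w_j-\psi_j$ or $w_1+w_2$. Thus $\Gamma$ contributes
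\begin{equation}\label{e:tree}
\frac1{|\Aut\Gamma|}\int_{\prod_eE}\ \prod_e\frac{\kappa_{\mu_e}}{[y_e]_{\mu_e}}\prod_vV_v .
\end{equation}
Insertions of odd degree vanish on $Z$. The sign from reordering them is included in the product of the vertices over $Y$.

\subsection{Reduction to local models}

The factors $[y]_\mu$ and $[x]_\mu$ will be absorbed in the vertices over $Z$ and $Z'$. For $a\in\HH$ write $a(x)$ for its pull-back to $E$, and similarly $a'(y)$ for $a'\in\HH'$. A \emph{leg} of degree $\mu$ is the following descendent insertion on $Z$, respectively on $Z'$, with coefficients in $H^*(E)\otimes\Lambda$:
\[
L=\frac1{[y]_\mu}\sum_i\frac{T_i}{z-\psi}\;T^i(x),\qquad
L'=\frac{q^\mu}{[x]_\mu}\sum_i\frac{\Phi T_i}{z-\psi}\;(\Phi T^i)(y).
\]
Note that $\{\Phi T_i\}$ and $\{\Phi T^i\}$ are dual bases, by Proposition~\ref{p:small}.

Consider a list $\uu=(a_1,\dots,a_n,L_1,\dots,L_m)$ of classes in $\HH$ and of legs, each leg with its own degree and its own copy of $E$. Call it \emph{admissible} if $m\ge1$ or $n\ge3$. For an admissible list put
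\[
\la\uu\ra=\sum_{d\ge0}q^d\la\uu\ra_d,\qquad
\la\uu\ra'=\sum_{d\ge0}q^{-d}\la\Phi a_1,\dots,\Phi a_n,L_1',\dots,L_m'\ra_d^{Z'}.
\]
These series have coefficients in $H^*(E^m)\otimes\Lambda$. On both sides the unstable terms of degree zero are defined by
\begin{equation}\label{e:conv}
\Big\la\frac a{z-\psi}\Big\ra_0=z\,(a,1),\quad
\Big\la b,\frac a{z-\psi}\Big\ra_0=(a,b),\quad
\Big\la\frac a{z_1-\psi},\frac b{z_2-\psi}\Big\ra_0=\frac{(a,b)}{z_1+z_2}.
\end{equation}

\begin{proposition}\label{p:reduction}
If $\la\uu\ra\cong\la\uu\ra'$ for every admissible list $\uu$, then \eqref{e:main} holds.
\end{proposition}

\begin{proof}
Let $v$ be a vertex over $Z$ with $m_v$ edges. Let $\uu_v$ consist of the classes $\tilde\alpha_i|_Z$, $i\in I_v$, and of one leg of degree $\mu_e$ for each edge $e$ at $v$. This list is admissible, since a vertex without edges carries all $n\ge3$ markings. We have $\sum_iT_i\otimes T^i=\Delta_*\eu(N)$, and the summand $\OO_{-\lambda}$ of $N_{Z/W}$ contributes $(-\lambda)^{m_v-1}$ to $V_v$. Hence
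\[
V_v\prod_{e\text{ at }v}\frac1{[y_e]_{\mu_e}}=(-\lambda)^{m_v-1}\la\uu_v\ra_{d_v}.
\]
By \eqref{e:unstable} and \eqref{e:conv} this includes the unstable vertices.

Next we determine which trees occur. Let $\gamma\in N_1(Y)$ be the sum of the $\beta_v$ over $Y$, and let $|\mu|=\sum_e\mu_e$. A curve class in a fiber of $W$ is determined by its image in $X$ and its degree on $P$. For $\Gamma$ these are $\phi_*\gamma+(\sum d_v)\ell$ and $(E.\gamma)-|\mu|$. So $\Gamma$ has class in $\beta+\mathbb Z\ell$ exactly when
\begin{equation}\label{e:class}
(E.\gamma)=|\mu|\qquad\text{and}\qquad\phi_*\gamma=\beta+k\ell\ \text{ for some }k\in\mathbb Z.
\end{equation}
Its class is then $\beta+(k+\sum d_v)\ell$.

Let $G$ be the set of trees satisfying \eqref{e:class}, with the degrees $d_v$ forgotten. By \eqref{e:ample},
\[
0\le\big((\phi^*A-E).\gamma\big)=(A.\beta)-|\mu|.
\]
This bounds $|\mu|$ and the degree of $\gamma$ on an ample divisor, so $G$ is finite. Summing \eqref{e:res} and \eqref{e:tree} over all $d_v$, we see that the left side of \eqref{e:main} is
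\begin{equation}\label{e:sum}
-\Res_{\lambda=0}\sum_{\Gamma\in G}\frac{q^k}{|\Aut\Gamma|}\int_{\prod_eE}\ \prod_e\kappa_{\mu_e}\prod_{v\text{ over }Y}V_v\prod_{v\text{ over }Z}(-\lambda)^{m_v-1}\la\uu_v\ra .
\end{equation}

Now do the same on $W'$, with the liftings $\tilde\alpha_i'$. Given $(E.\gamma)=|\mu|$, Lemma~\ref{l:classical}(i) shows that the second condition in \eqref{e:class} is equivalent to
\[
\phi'_*\gamma=\F\beta-(k+|\mu|)\ell'.
\]
So the same set $G$ occurs. A tree with degrees $d_v$ over $Z'$ is weighted by $q^{k+|\mu|-\sum d_v}$ on the right side of \eqref{e:main}, and the factor $q^{|\mu|}$ is the one built into the legs $L'$. By Lemmas~\ref{l:lift} and~\ref{l:edge}, the terms $\kappa_{\mu_e}$ and the vertices over $Y$ are unchanged, and the insertions over $Z'$ are $\Phi(\tilde\alpha_i|_Z)$. The right side of \eqref{e:main} is therefore \eqref{e:sum} with $\la\uu_v\ra'$ in place of $\la\uu_v\ra$.

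The relation $\cong$ is preserved by finite sums, by products and by linear maps on the coefficients. The proposition follows.
\end{proof}

\section{Analytic continuation on the local models}\label{s:4}

\subsection{Equations common to both sides}

\begin{lemma}\label{l:rules}
For an admissible list $\uu$ with legs $L_1,\dots,L_m$,
\begin{align}
\la1,\uu\ra&=\Big(\sum_{j=1}^m\frac1{z_j}\Big)\la\uu\ra,\label{e:string}\\
\la h,\uu\ra&=\Big(q\frac{d}{dq}+\sum_{j=1}^m\frac{x_j}{z_j}\Big)\la\uu\ra.\label{e:divisor}
\end{align}
These two equations, the identity $\la1,a,b\ra=(a,b)$ and the symmetry of \eqref{e:wdvv} all hold without change for $\la\cdots\ra'$.
\end{lemma}

\begin{proof}
Lowering the power of $\psi$ in $1/(z-\psi)$ divides it by $z$. Also $\sum_ihT_i\otimes T^i=\sum_iT_i\otimes hT^i$, so $h$ acts on $L_j$ as multiplication by $x_j$. Thus \eqref{e:string} and \eqref{e:divisor} are the string and divisor equations. In the three unstable cases they follow directly from \eqref{e:conv}, as $\psi$ vanishes on $\Mbar_{0,3}(Z,0)=Z$.

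Since $\Phi$ is an isometry with $\Phi1=1$, only \eqref{e:divisor} has to be checked on $Z'$. The term of degree $d$ in $\la\uu\ra'$ carries the monomial $q^{\sum\mu_j-d}$. Inserting $\Phi h=\lambda-h'$ multiplies this term by
\[
\sum_j\frac\lambda{z_j}-d-\sum_j\frac{y_j}{z_j}=\Big(\sum_j\mu_j-d\Big)+\sum_j\frac{x_j}{z_j},
\]
where we used \eqref{e:z}. This is \eqref{e:divisor}.
\end{proof}

\subsection{The functional equations}\label{s:induction}

\begin{theorem}\label{t:local}
$\la\uu\ra\cong\la\uu\ra'$ for every admissible list $\uu=(a_1,\dots,a_n,L_1,\dots,L_m)$.
\end{theorem}

\begin{proof}
Call a bracket \emph{good} if the assertion holds for it. The relation $\cong$ is preserved by sums, products and $q\,d/dq$. By Lemma~\ref{l:rules} and Proposition~\ref{p:small}, each recursion derived below holds equally for $\la\cdots\ra$ and $\la\cdots\ra'$. We use induction on $(m,n)$ in lexicographic order.

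\medskip\noindent
\emph{Step 1: no legs.} The case $n=3$ is Proposition~\ref{p:small}. For $n\ge4$ we show by induction on $k\le r$ that all $n$-point brackets $\la h^k,b,c,\vv\ra$ are good. For $k=0$ they vanish by \eqref{e:string}. For $k\ge1$ use
\[
[h,h^{k-1}\,|\,b,c]_\vv=[h,b\,|\,h^{k-1},c]_\vv .
\]
In each term the first factor has at most $n$ entries, one of which is $h$. It is good, by the induction on $n$ and \eqref{e:divisor}. The second factor has fewer than $n$ entries unless $\vv_1=\emptyset$. For $\vv_1=\emptyset$ the second factor on the right is $\la T^i,h^{k-1},c,\vv\ra$, which is good by the induction on $k$. On the left the terms with $\vv_1=\emptyset$ add up to $\la h^k,b,c,\vv\ra$, since $h*h^{k-1}=h^k$. So this bracket is good.

\medskip\noindent
\emph{Step 2: one leg.} Let $L$ have degree $\mu$, and let $\vv$ be a list without legs. By \eqref{e:string}, the equation $[1,a\,|\,b,L]_\vv=[a,b\,|\,1,L]_\vv$ reads
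\begin{equation}\label{e:trr}
\la a,b,\vv,L\ra=\frac1z\sum_{\vv=\vv_1\sqcup\vv_2}\sum_i\la a,b,\vv_1,T_i\ra\la T^i,\vv_2,L\ra .
\end{equation}
With Step 1, this reduces us to $n\le1$.

Put $J=\la1,L\ra=\la L\ra/z$ and $\nabla=zq\,d/dq+x$. Taking $a=h$ and $\vv=\emptyset$ in \eqref{e:trr} and using \eqref{e:divisor}, we get $\la h*b,L\ra=\nabla\la b,L\ra$ for $b\in\HH$. Therefore
\[
\la h^{*k},L\ra=\nabla^kJ\qquad(0\le k\le r+1).
\]
It remains to compare $J$ with $J'=\la1,L\ra'$. By \eqref{e:relation}, both solve $\nabla^{r+1}J=q(\lambda-\nabla)^{r+1}J$. Since $\lambda-x=y+\mu z$, this says that their coefficients satisfy
\begin{equation}\label{e:rec}
(x+dz)^{r+1}J_d=\big(y+(\mu-d+1)z\big)^{r+1}J_{d-1}\qquad(d\in\mathbb Z).
\end{equation}

The series $J$ has lowest term $1/[y]_\mu$, of degree zero. As $x+dz$ is a unit for $d\ge1$, it is determined by \eqref{e:rec} read upwards. The series $J'$ has highest term $q^\mu/[x]_\mu$. As $y+(\mu-d+1)z$ is a unit for $d\le\mu$, it is determined by \eqref{e:rec} read downwards. Now the polynomial
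\begin{equation}\label{e:poly}
\sum_{d=0}^{\mu}\frac{q^d}{[x]_d\,[y]_{\mu-d}}
\end{equation}
has this lowest term and this highest term. It satisfies \eqref{e:rec}: for $1\le d\le\mu$ by inspection, for $d=0$ because $x^{r+1}=0$, and for $d=\mu+1$ because $y^{r+1}=0$. Hence $J$ and $J'$ both equal \eqref{e:poly}.

\medskip\noindent
\emph{Step 3: several legs.} Let $m\ge2$, write $\uu=(L_1,L_2,\vv)$, and use
\[
[1,1\,|\,L_1,L_2]_\vv=[1,L_1\,|\,1,L_2]_\vv .
\]
Every factor on the right has fewer than $m$ legs. The same is true on the left for the terms in which $\vv_1$ contains a leg. If $\vv_1$ is non-empty and contains no leg, the term on the left vanishes by \eqref{e:string}. The terms with $\vv_1=\emptyset$ add up to
\[
\la1,\uu\ra=\Big(\sum_j\frac1{z_j}\Big)\la\uu\ra .
\]
Modulo nilpotents $\sum_j1/z_j=(\sum_j\mu_j)/\lambda$, so this factor is a unit. Thus $\la\uu\ra$ is good.
\end{proof}

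Theorem~\ref{t:local} and Proposition~\ref{p:reduction} give \eqref{e:main}. Together with Proposition~\ref{p:iso} and Lemma~\ref{l:classical}(i), this proves Theorem~\ref{t:main}.

\begin{example}
Formula \eqref{e:sum} can also be used for computation. Let $r=2$ and $X=\PP_{\PP^2}(\OO(-1)^{\oplus3}\oplus\OO)$. Let $H$ be the pull-back of the hyperplane class of the base, and $\beta$ the class of a line in a fiber. Insert $H^2$, $H^2$ and a point.

Here $Y$ is a $\PP^1$-bundle over $E$, and a tree has at most one edge. The part of the curve in $Y$ projects into a line of $Z$ if there is no edge, and to a point of $Z$ otherwise. The insertions impose three general points of $Z$, so just one tree contributes. It has a fiber of $Y\to E$ through the given point, an edge of degree one, and a vertex over $Z$ carrying $h^2,h^2$.

The vertex over $Y$ is the class of a point of $E$. So we may set $x=y=0$, $z=\lambda$ and $\kappa_1=-1/\lambda$. By homogeneity and \eqref{e:trr}, the sum \eqref{e:sum} is the value of $\la h^{*4},L\ra$ at $\lambda=1$. There $J=1+q$, and $\la h^{*k},L\ra=q$ for $k=1,2,3$. By \eqref{e:relation} we have $(1+q)t^4=q(t-3t^2+3t^3)$. Hence
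\[
\sum_d\la H^2,H^2,[\mathrm{pt}]\ra^X_{\beta+d\ell}\,q^d=\frac{q^2}{1+q},
\]
which agrees with the value found in \cite[\S5.2]{LLW}.
\end{example}

\end{document}
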